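\documentclass[10pt]{article}
\usepackage[letterpaper,hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{On the Number of Knots and Links with $n$ Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there are fewer than $0.06\cdot 9.5^n$ prime links with crossing number $n$. This lowers the upper bound on their exponential growth rate from $10.398\ldots$, obtained by Stoimenow in 2004, to $9.5$. As a consequence, the number of all knots with crossing number $n$, prime or composite, is at most $1.15\cdot 9.5^n$. The exact growth rate remains open.
\end{abstract}

\section{Introduction}

Since the work of Tait, Kirkman and Little, knots and links have been tabulated by crossing number~\cite{HTW}. The tables grow exponentially, but the base of the exponential is unknown. Diagrams are easy to count. The difficulty is that most diagrams are not minimal, and that one link can have many minimal diagrams.

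We consider unoriented links in $S^3$ up to ambient isotopy. Prime links are understood to be nontrivial and nonsplit. Let $L(n)$ be the number of prime links with crossing number $n$, knots included, and let $K(n)$ be the number of all knots with crossing number $n$. We study
\[
\lambda=\limsup_{n\to\infty}L(n)^{1/n}
\qquad\text{and}\qquad
\kappa=\limsup_{n\to\infty}K(n)^{1/n}.
\]

Ernst and Sumners~\cite{ES} showed that the number of prime knots grows at least exponentially. Welsh~\cite{W} deduced $\lambda\le 13.5$ from Tutte's enumeration of planar maps~\cite{T}. Sundberg and Thistlethwaite~\cite{ST} counted alternating diagrams up to flypes and found that prime alternating links have growth rate $(101+\sqrt{21001})/40=6.1479\ldots$. This is a lower bound for $\lambda$. Stoimenow~\cite{S} adapted their enumeration to arbitrary diagrams and obtained
\[
\lambda\le \frac{91+\sqrt{13681}}{20}=10.398\ldots .
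\]
To our knowledge this has remained the best upper bound, also for knots.

These enumerations build a diagram by substituting tangles for the edges of 3-connected planar maps, and the tangles on different edges are chosen independently. The third Reidemeister move couples three such choices. We use this move to exclude certain triples of tangles at vertices of degree three. Two obstacles have to be overcome. The exclusions at adjacent vertices are dependent, and we do not know in advance how many vertices of degree three a map has.

\paragraph{Overview.}
In Sections~\ref{sec:moves} and~\ref{sec:rules} we select one minimal diagram for each link and show that it obeys three local rules. In Section~\ref{sec:dep} we bound the probability that a random substitution into a 3-connected map obeys the third rule. We write the count as a product times the probability that no local event occurs, and group the events by their neighborhoods. Buchin and Schulz~\cite{BS} use this scheme for spanning trees. We handle the dependencies with Finner's inequality~\cite{F}. In Section~\ref{sec:trees} we locate vertices of degree three in the binary tree that encodes the map under the bijection of Fusy, Poulalhon and Schaeffer~\cite{FPS}. This leads to a system of seven polynomial inequalities, for which we give a solution in Section~\ref{sec:solve}.

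\paragraph{Results.}
We show that $L(n)<0.06\cdot 9.5^n$ and $K(n)\le 1.15\cdot 9.5^n$ for every $n$. In particular, $\lambda\le 9.5$ and $\kappa\le 9.5$. We do not determine either growth rate. Every numerical step is the evaluation of a displayed formula at given rational numbers.

\section{Counting reduced networks}

Shade the regions of a connected diagram on the sphere like a checkerboard. The \emph{Tait graph} has a vertex for each shaded region and an edge for each crossing. Each edge carries a sign that records which strand is on top, and the signed plane graph determines the diagram. Two edges that are consecutive around a vertex have opposite signs exactly when the strand joining their crossings passes over at both or under at both. Changing the shading replaces the graph by its dual and reverses all signs.

We call a link with crossing number at least two \emph{indecomposable} if each of its minimal diagrams is connected and is not a connected sum of two diagrams that both have crossings. The Tait graphs of these diagrams are nonseparable, that is, connected and without loops or cut vertices. Every prime link is indecomposable. Indeed, if one of its diagrams is a connected sum, then one summand is an unknotted arc and can be replaced by an arc without crossings. We denote the number of indecomposable links with crossing number $n$ by $\ell(n)$. Thus $L(n)\le\ell(n)$.

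A \emph{network} is a plane graph with two poles on its outer face that becomes nonseparable when the poles are joined by an additional outer edge. The other vertices are called \emph{inner}. By Tutte's decomposition~\cite{T}, every network has exactly one of the following forms:
\begin{enumerate}
\item a single edge;
\item a \emph{series composition} of at least two networks, none of which is a series composition;
\item a \emph{parallel composition} of at least two networks, none of which is a parallel composition;
\item a \emph{polyhedral network}, obtained from a rooted 3-connected planar map, its \emph{core}, by deleting the root edge and substituting a network for every other edge.
\end{enumerate}
The networks joined in a composition are its \emph{factors}, and they are linearly ordered. The poles of a polyhedral network are the ends of the root edge. To make substitution unambiguous, we fix an orientation of the edges of each core. Continuing recursively gives the \emph{decomposition} of a network. From now on all networks have signed edges.

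\subsection{Two moves on Tait graphs}\label{sec:moves}

A network inside a Tait graph corresponds to a tangle with four ends. A \emph{flype} exchanges a single edge with a neighboring factor of the same composition. It reflects that factor and keeps all signs. Hence it preserves the link, the number of edges, and the number of vertices.

Our second move is the familiar operation of pulling a strand across a tangle, which is also used in tabulation~\cite{HTW}. For a network $N$, let $N^*$ denote the dual network. Its inner vertices are the bounded faces of $N$.

\begin{lemma}\label{lem:slide}
Suppose that a vertex $v$ of a Tait graph is joined to $v_1$ and $v_2$ by two edges of opposite signs and to $v_3$ by a network $N$, and that it has no other edges. Remove $v$, the two edges, and all of $N$ except $v_3$. Insert $N^*$ between $v_1$ and $v_2$, and add the edges $v_1v_3$ and $v_2v_3$. With suitable signs, the new graph represents the same link. The vertices $v_1,v_2,v_3$ need not be distinct.
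\end{lemma}

\begin{proof}
Two ends of the tangle of $N$ border the region $v$, and the other two border the region $v_3$. The first two ends lead to the crossings $vv_1$ and $vv_2$. The strand that joins these crossings along $v$ passes over both ends or under both. We can therefore move it across the tangle, so that it crosses the other two ends instead.

The shading changes exactly in the area swept by the strand. The region $v$ is absorbed by an unshaded region. The regions $v_1$ and $v_2$ are extended along the two sides of the tangle, and the regions inside the tangle change color. Thus the tangle now contributes $N^*$, with poles $v_1$ and $v_2$. At the two new crossings, $v_3$ lies opposite to $v_1$ and to $v_2$, respectively.
\end{proof}

When $N$ is a single edge, this is the third Reidemeister move.

\subsection{Finding constraints}\label{sec:rules}

The first two rules apply to every series or parallel composition in the decomposition of a network.
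\begin{itemize}
\item[(R1)] All factors that are single edges have the same sign.
\end{itemize}
If there are such factors, we call their sign the \emph{sign of the composition}. Otherwise the composition is \emph{unsigned}.
\begin{itemize}
\item[(R2)] No factor of a composition of sign $\varepsilon$ is a composition of sign $-\varepsilon$.
\end{itemize}
For the third rule we divide the networks satisfying (R1) into six \emph{types}:
\begin{center}
\begin{tabular}{ll}
$E_+,\ E_-$ & a single edge of the given sign,\\
$S_+,\ S_-$ & a series composition of the given sign,\\
$D$ & exactly two parallel edges,\\
$O$ & any other network.
\end{tabular}
\end{center}
A triple of types is \emph{forbidden} if all three belong to $\{E_+,E_-,S_+,S_-\}$ and both signs occur, or if they are $E_+,E_-,D$ in some order.
\begin{itemize}
\item[(R3)] In every core, the three networks at an inner vertex of degree three do not form a forbidden triple.
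\end{itemize}
We call a network \emph{reduced} if it satisfies (R1)--(R3) and, in every composition, the single edges come before all other factors.

\begin{lemma}\label{lem:reduced}
The number $\ell(n)$ is at most twice the number of reduced networks with $n-1$ edges.
\end{lemma}

\begin{proof}
Given an indecomposable link, choose a shaded minimal diagram whose Tait graph has as few vertices as possible. Subject to this, let it have as many vertices of degree two as possible. Deleting an edge gives a network. We show that this network satisfies the three rules.

If (R1) fails, flypes bring two edges of opposite signs next to each other. A second Reidemeister move removes them, which contradicts minimality.

Suppose that (R2) fails. By changing the shading if necessary, we may assume that a series composition has an edge $e$ of sign $\varepsilon$ and a parallel factor $P$ with an edge $e'$ of sign $-\varepsilon$. After flypes, $e$ and $P$ meet in an inner vertex $v$ of the series composition, and $e'$ is an outermost factor of $P$. We apply Lemma~\ref{lem:slide} with $e=vv_1$, $e'=vv_2$ and $N=P-e'$. Since $v_2=v_3$, the new graph has a loop. Its crossing is nugatory, which again contradicts minimality.

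Suppose that (R3) fails at $v$. If all three types are among $E_\pm,S_\pm$, we use flypes to move a single edge of each network next to $v$. Then $v$ has degree three in the Tait graph, and both signs occur there. Lemma~\ref{lem:slide}, with $N$ a single edge, gives a minimal diagram whose Tait graph has fewer vertices.

If the types are $E_+,E_-,D$, we apply Lemma~\ref{lem:slide} with $N$ the double edge. Here $N^*$ is a path of length two. The vertex $v$, of degree four, disappears, and a new vertex of degree two appears. The degree of $v_3$ does not change. The degrees of $v_1$ and $v_2$ increase, and they were at least three because these vertices belong to the core. So we have kept the number of vertices and gained a vertex of degree two. Both cases contradict the choice of the diagram.

A flype preserves all types and the rules (R1)--(R3). Working through the decomposition from the top down, we can thus move the single edges to the front of every composition. The result is a reduced network. Together with the sign of the deleted edge it determines the link.
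\end{proof}

\subsection{The dependencies of forbidden triples}\label{sec:dep}

We fix the constants
\begin{equation}\label{eq:const}
x=0.1053,\qquad a=0.015,\qquad u=0.0014,\qquad h=0.0052,
\end{equation}
and put
\[
g=2x+4a+2u+h=0.2786 .
\]
A network with $m$ edges has \emph{mass} $x^m$. We will prove that the reduced networks have total mass at most $g$. In that proof $a$ bounds the mass of the series compositions of one sign, and $u$ that of the unsigned ones. The same bounds serve for parallel compositions, and $h$ bounds the mass of the polyhedral networks.

Accordingly, we let
\[
s=\frac{x}{g},\qquad t=\frac{x+a}{g},\qquad d=\frac{2x^2}{g},\qquad o=1-2t-d,
\]
and define a random type by
\[
\Pr[E_+]=\Pr[E_-]=s,\qquad \Pr[S_+]=\Pr[S_-]=t-s,\qquad \Pr[D]=d,\qquad \Pr[O]=o .
\]
To six decimals, $s=0.377961$, $t=0.431802$, $d=0.079599$ and $o=0.056798$.

Let $M$ be a rooted 3-connected planar map. We assign independent random types to its non-root edges. Let $P(M)$ be the probability that no forbidden triple appears at an inner vertex of degree three. We bound it in terms of
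\[
w_0=0.45,\qquad w_1=0.48,\qquad w_2=0.552,\qquad w_3=0.67 .
\]

\begin{lemma}\label{lem:prob}
Let $U$ be any set of inner vertices of degree three in $M$. For $v\in U$, let $j(v)$ be the number of neighbors of $v$ in $U$. Then
\[
P(M)\le\prod_{v\in U}w_{j(v)} .
\]
\end{lemma}

\begin{proof}
We use the following case of Finner's inequality~\cite{F}. If $Y_1,\dots,Y_r$ are nonnegative functions of independent random variables, and each variable occurs in at most two of them, then $\mathbb E\prod_i Y_i\le\prod_i(\mathbb E Y_i^2)^{1/2}$.

Let $f$ be the indicator that three independent random types do not form a forbidden triple. Let $f_j$ be its conditional expectation given $j$ of the types. The probability $P(M)$ is at most the expectation of a product of copies of $f$, one for each $v\in U$. We first average over the edges that have only one end in $U$. This replaces the copy at $v$ by a copy of $f_{j(v)}$. Each remaining variable occurs in two factors, and so
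\[
P(M)\le\prod_{v\in U}\bigl(\mathbb E f_{j(v)}^2\bigr)^{1/2}.
\]
It remains to check that $\mathbb E f_j^2\le w_j^2$.

The two kinds of forbidden triples have probabilities $6t^3$ and $6s^2d$. Hence
\[
f_0=\mathbb E f_3^2=1-6t^3-6s^2d<0.4488 ,
\]
which is below both $w_0$ and $w_3^2=0.4489$.

For $j=1$ we distinguish whether the given type is $E_\pm$, $S_\pm$, $D$ or $O$. This gives
\[
\mathbb E f_1^2=2s(1-3t^2-2sd)^2+2(t-s)(1-3t^2)^2+d(1-2s^2)^2+o<0.2278<w_1^2 .
\]

For $j=2$ the cases are as follows.
\begin{center}
\begin{tabular}{l|c|c}
the two given types & probability & value of $f_2$\\ \hline
among $E_\pm,S_\pm$, equal signs & $2t^2$ & $1-t$\\
$E_+$ and $E_-$ & $2s^2$ & $o$\\
among $E_\pm,S_\pm$, opposite signs, not both edges & $2(t^2-s^2)$ & $1-2t$\\
an edge and $D$ & $4sd$ & $1-s$\\
all others & $1-4t^2-4sd$ & $1$
\end{tabular}
\end{center}
Summing probability times squared value gives $\mathbb E f_2^2<0.3034<w_2^2$.
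\end{proof}

\subsection{Locating vertices of degree three in a binary tree}\label{sec:trees}

Let $M$ be a rooted 3-connected planar map with $m$ edges. Its vertex--face incidence graph is a quadrangulation. It has a black vertex for each vertex of $M$, a white vertex for each face of $M$, and a face for each edge of $M$. Every 4-cycle in it bounds a face. We delete the edge that joins the root vertex to the root face. This merges two faces, one of which belongs to the root edge of $M$, into a hexagon, which we take as the outer face.

The result is an \emph{irreducible dissection} of a hexagon: its inner faces are quadrilaterals and every 4-cycle bounds a face. It has $k=m-4$ interior vertices. Its black interior vertices are inner vertices of $M$, with the same degrees as in $M$. We can recover $M$ from the colored dissection once we know which of the three black vertices of the hexagon is the root vertex.

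A \emph{binary tree} is a plane tree in which every node has degree three, counting dangling half-edges called \emph{stems}. A binary tree with $k$ nodes has $k+2$ stems. Its \emph{closure} is constructed by walking counterclockwise around the outer face. Whenever a stem is followed by three sides of complete edges, it is attached to the corner at the end of the third side. It thereby becomes a complete edge and cuts off a quadrilateral. When no such step is left, the remaining stems are attached to a surrounding hexagon so that all new faces are quadrilaterals. Fusy, Poulalhon and Schaeffer~\cite{FPS} proved that the closure is a bijection from binary trees with $k\ge1$ nodes to irreducible dissections of a hexagon with $k$ interior vertices.

The tree of $M$ inherits a proper coloring in black and white. We \emph{plant} it by choosing one stem as the root stem, and we start the walk around the tree there. The \emph{delay} of a corner is the number of edge sides traversed since the last non-root stem. If no such stem has been passed yet, the delay is $\infty$. A corner of finite delay \emph{belongs} to that last stem.

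A node is \emph{marked} if it is black and its three corners all have delay at most two. Two marked nodes are \emph{tied} if they carry the corners of delay $0$ and $2$ that belong to the same stem. The \emph{weight} of a planted colored tree is $\prod_v w_{j(v)}$, where $v$ ranges over the marked nodes and $j(v)$ is the number of ties at $v$.

\begin{lemma}\label{lem:tree}
For every choice of the root stem, $P(M)$ is at most the weight of the tree of $M$.
\end{lemma}

\begin{proof}
We claim that stems are attached only to the hexagon or to corners of delay at least three. We use induction on the closure steps. If the three sides that follow the stem are sides of tree edges, the claim is clear. Otherwise, consider the last of these sides that comes from an earlier step. It ends at a corner of delay at least three, and only sides of tree edges follow. So the claim holds again.

Consequently, every marked node is an inner vertex of degree three in $M$. Moreover, a corner of delay at most two lies in the face that immediately follows the stem to which it belongs. Different stems are followed by different faces: each closure step cuts off the face of its stem, and at the end each remaining stem starts a new face along the hexagon.

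If two marked nodes are adjacent in $M$, they have corners in a common face of the dissection. These corners therefore belong to the same stem. Since both nodes are black, the delays are $0$ and $2$, and the nodes are tied. We now apply Lemma~\ref{lem:prob} to the set of marked nodes and use $w_0\le w_1\le w_2\le w_3$.
\end{proof}

Let $W_k$ be the total weight of all planted, properly colored binary trees with $k$ nodes. A map with $k+4$ edges gives $k+2$ choices of a root stem. Conversely, a planted colored tree arises from at most three pairs of a rooted map and a stem. Hence Lemma~\ref{lem:tree} yields
\begin{equation}\label{eq:maps}
\sum_{M\text{ with }k+4\text{ edges}}P(M)\le\frac{3}{k+2}\,W_k .
\end{equation}

\section{Solving the recurrences}\label{sec:solve}

We first bound the generating function of the weighted trees.

\begin{lemma}\label{lem:W}
We have $\sum_{k\ge1}W_kg^k<1.749$.
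\end{lemma}

\begin{proof}
Throughout the proof each node contributes an additional factor $g$ to the weight. Every node has a first and a second child, in the order of the walk, and each child is a stem or a subtree. A subtree has the color of its top node. Its \emph{entry delay} is the delay of the first corner of that node, and it is at least one. Since the $w_j$ are increasing, we may charge a marked node for a tie that is possible but not present.

\emph{Black subtrees.} A black subtree is \emph{short} if its second child is a stem, and \emph{long} otherwise. The corner that follows it has delay one in the first case and at least two in the second. The entry delay can affect the marking only of the top node, since the next black node on the path of first children is entered with delay at least three. Likewise, only the top node can be tied to a node outside. This can happen at its first corner and, if the subtree is short, at its last corner.

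Let $b_*$ and $c_*$ be the total weights of short and long subtrees that are entered with delay at least three. Let $b_j$ ($j=0,1,2$) and $c_j$ ($j=0,1$) be the corresponding totals for entry delay at most two, where the top node, if marked, is charged for $j$ ties to the outside.

\emph{White subtrees.} A white subtree is \emph{near} if its entry delay is one, that is, if it is a second child and the first child is a stem. Otherwise it is \emph{far}. It is \emph{deep} if its second child is a long subtree. This is exactly the case in which the corner after it has delay at least three.

The first child of a white node is entered with delay two in the near case, and with delay at least three in the far case. The second child is entered with delay one after a stem, two after a short subtree, and at least three after a long subtree. Three ties around the white node are possible:
\begin{itemize}
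\item between the parent and the first child, in the near case;
\item between the two children, if the first is short;
\item between the second child and the parent, if the second child is short.
\end{itemize}

Assume first that the parent is not marked. Splitting according to the first child, we bound the totals of the far and near subtrees by $F$ and $N$, and those of the deep ones among them by $F'$ and $N'$, where
\begin{align*}
F&=g\bigl[(1+b_*)(1+b_0+c_0)+c_*(1+b_*+c_*)\bigr],\\
F'&=g\bigl[(1+b_*)c_0+c_*^2\bigr],\\
N&=g\bigl[(1+b_0+c_0)+b_0+b_1(b_1+c_1)+c_0(1+b_*+c_*)\bigr],\\
N'&=g\bigl[c_0+b_1c_1+c_0c_*\bigr].
\end{align*}
If the parent is marked, the subtree is not deep. We let a variable $z$ record the possible ties to the parent. The far and near subtrees then give
\begin{align*}
\varphi&=g\bigl[1+b_*+c_*+c_*b_*+z(1+b_*)b_1\bigr],\\
\nu&=g\bigl[1+z(2b_1+c_1+c_1b_*)+z^2b_2^2\bigr].
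\end{align*}

\emph{The system.} Let $\langle\cdot\rangle$ be the linear map with $\langle z^j\rangle=w_j$ for $0\le j\le3$. A black node that is entered with delay at most two is marked exactly when none of its children is deep. Therefore
\begin{equation}\label{eq:system}
\begin{aligned}
b_*&\le g(1+F), &\qquad b_j&\le g\bigl[\langle z^j(1+\varphi)\rangle+F'\bigr],\\
c_*&\le g(N+F^2), & c_j&\le g\bigl[\langle z^j(\nu+\varphi^2)\rangle+N'+F'(2F-F')\bigr].
\end{aligned}
\end{equation}
Here $F'(2F-F')$ accounts for two far children of which at least one is deep.

The right-hand sides are polynomials with nonnegative coefficients in the seven variables. The inequalities remain valid if the left-hand sides are restricted to subtrees with at most $r$ nodes and the variables on the right to subtrees with fewer than $r$ nodes. By induction on $r$, any nonnegative point that is coordinatewise at least its image under the right-hand sides is an upper bound for the seven totals.

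Table~\ref{tbl:sol} gives such a point. At this point the auxiliary quantities, rounded up, are
\[
F=0.8386,\qquad F'=0.1419,\qquad N=0.6506,\qquad N'=0.1099,
\]
\[
\varphi=0.5887+0.1148z,\qquad \nu=0.2786+0.2569z+0.0263z^2 .
\]
The top node of a planted tree is entered with delay $\infty$ and has no parent. Hence
\[
\sum_{k\ge1}W_kg^k\le b_*+c_*+F\le 0.52+0.39+0.8386<1.749 .\qedhere
\]
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|l|ccccccc|}
\hline
variable & $b_*$ & $c_*$ & $b_0$ & $b_1$ & $b_2$ & $c_0$ & $c_1$\\ \hline
value & $0.52$ & $0.39$ & $0.255$ & $0.271$ & $0.307$ & $0.235$ & $0.25$\\
right-hand side & $0.5123$ & $0.3772$ & $0.2541$ & $0.2697$ & $0.3053$ & $0.2282$ & $0.2426$\\ \hline
\end{tabular}
\caption{An upper bound for the system~\eqref{eq:system} at $g=0.2786$. The last row is rounded up.}
\label{tbl:sol}
\end{table}

Next we sum over all cores. We write $|M|$ for the number of edges of $M$.

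\begin{lemma}\label{lem:cores}
We have $\sum_M P(M)\,g^{|M|-1}<h$, where $M$ ranges over all rooted 3-connected planar maps.
\end{lemma}

\begin{proof}
Let $r_m$ be the number of these maps with $m$ edges. Tutte's enumeration~\cite{T} (see also~\cite{ST}) gives
\[
\sum_m r_m y^{m-1}=\frac{(1-4y)^{3/2}+2y^2-10y-1}{2(y+2)^3}-\frac{2}{1+y}-y+2 .
\]
Thus $r_m=0$ for $m<6$, and $r_6,\dots,r_{20}$ are
\[
1,\ 0,\ 4,\ 6,\ 24,\ 66,\ 214,\ 676,\ 2209,\ 7296,\ 24460,\ 82926,\ 284068,\ 981882,\ 3421318 .
\]

The maps with six and eight edges are the tetrahedron and the square pyramid. For every rooting, each of them has two adjacent inner vertices of degree three. By Lemma~\ref{lem:prob} they contribute at most
\[
w_1^2(g^5+4g^7)<0.00051 .
\]
For $9\le m\le20$ we use $P(M)\le1$ and obtain
\[
\sum_{m=9}^{20}r_mg^{m-1}<0.00175 .
\]

For the remaining maps we use~\eqref{eq:maps} with $k\ge17$. There are $2$, $4$ and $10$ planted colored trees with one, two and three nodes. Of these, $0$, $1$ and $6$ have exactly one marked node, and the others have none. So $W_1=2$, $W_2=3.45$ and $W_3=6.7$, and
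\[
W_1g+W_2g^2+W_3g^3>0.969 .
\]
By Lemma~\ref{lem:W}, the maps with at least $21$ edges contribute at most
\[
\frac{3g^3}{19}\sum_{k\ge17}W_kg^k<\frac{3g^3}{19}\,(1.749-0.969)<0.00267 .
\]
The three bounds add up to $0.00493<h$.
\end{proof}

\begin{lemma}\label{lem:mass}
The total mass of all reduced networks is at most $g$.
\end{lemma}

\begin{proof}
We prove the following statement by induction on $r$. Among the reduced networks with at most $r$ edges, the series compositions of each sign have mass at most $a$, and the unsigned ones have mass at most $u$. The same holds for parallel compositions, and the polyhedral networks have mass at most $h$.

For $r=1$ there is nothing to prove. In the induction step, all factors and all substituted networks are reduced and have fewer than $r$ edges.

A series composition of sign $\varepsilon$ starts with a positive number of edges of that sign. By (R2), each later factor is a parallel composition of sign $\varepsilon$, an unsigned parallel composition, or a polyhedral network. A single edge is not a composition. The mass is therefore at most
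\[
\frac{x}{(1-x)(1-a-u-h)}-x=0.014991\ldots<a .
\]
An unsigned series composition has at least two factors, each parallel or polyhedral. Its class has mass at most
\[
\frac{(2a+u+h)^2}{1-2a-u-h}=0.001390\ldots<u .
\]
The argument for parallel compositions is the same.

It remains to treat polyhedral networks. Among the reduced networks with fewer than $r$ edges, each of the types $E_\pm$ has mass $x$, and each of the types $S_\pm$ has mass at most $a$. By (R1), type $D$ has mass at most $2x^2$. Type $O$ has mass at most
\[
2(a-x^2)+2u+h=og .
\]
So the mass of each type is at most $g$ times its probability in Section~\ref{sec:dep}. We sum over the assignments of types allowed by (R3). This shows that the reduced networks with core $M$ have mass at most $P(M)g^{|M|-1}$. Lemma~\ref{lem:cores} completes the induction.

Adding all classes and the two single edges gives $2x+4a+2u+h=g$.
\end{proof}

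Lemmas~\ref{lem:reduced} and~\ref{lem:mass} imply
\begin{equation}\label{eq:final}
\sum_{n\ge2}\ell(n)\,x^n\le 2gx<0.06 .
\end{equation}
Since $L(n)\le\ell(n)$ and $1/x<9.5$, we have proved the main theorem.

\begin{theorem}\label{thm:main}
For every $n$, the number of prime links with crossing number $n$ is less than $0.06\cdot 9.5^n$. In particular, $\lambda\le9.5$.
\end{theorem}

\section{Further bounds and future work}

We have counted all indecomposable links, and not only the prime ones. This lets us include composite knots without any assumption on the additivity of the crossing number.

\begin{corollary}
For every $n$, the number of knots with crossing number $n$ is at most $1.15\cdot9.5^n$.
\end{corollary}

\begin{proof}
Suppose that a nontrivial knot is not indecomposable. Then one of its minimal diagrams is a connected sum of two diagrams with crossings. Both are minimal, since otherwise we could shorten the sum. By induction, every oriented knot with crossing number $n$ is a connected sum of oriented indecomposable knots whose crossing numbers add up to $n$.

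The sum is determined by the multiset of its summands, and there are at most $2\ell(m)$ possible summands with crossing number $m$. By~\eqref{eq:final},
\[
\sum_{n\ge0}K(n)x^n\le\prod_{m\ge2}(1-x^m)^{-2\ell(m)}\le\exp\Bigl(\frac{4gx}{1-x}\Bigr)<1.15 .\qedhere
\]
\end{proof}

A large gap remains between the lower bound $6.1479\ldots$ for $\lambda$ and our upper bound. Our argument loses in three places. First, a corner with delay at least four need not receive a stem, so some vertices of degree three are not marked. Second, Finner's inequality is not tight for our events. Third, we use $P(M)\le1$ for most small cores. Each loss could be reduced at the price of a larger system than~\eqref{eq:system}, but we expect the gains to be modest.

A substantially smaller bound seems to require further moves. For instance, a third Reidemeister move at an unshaded triangle adds a vertex to the Tait graph, but it may create two vertices that can then be removed. To exploit such sequences one would have to control the vertex degrees and the face degrees of the core at the same time.

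\end{document}
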